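\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\essosc}{\operatornamewithlimits{ess\,osc}}
\newcommand{\essup}{\operatornamewithlimits{ess\,sup}}
\newcommand{\essinf}{\operatornamewithlimits{ess\,inf}}

\begin{document}
\title[A short proof of continuity for the Stefan problem]{A short proof of continuity for the Stefan problem with singular $p$-Laplacian diffusion}
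\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Liao's theorem that bounded weak solutions to
\[
\partial_t\beta(u)-\Delta_pu\ni0,\qquad \tfrac{2N}{N+1}<p<2,
\]
have a logarithmic modulus of continuity, where $\beta$ is a monotone graph with one jump. The proof uses only energy estimates and the inequalities of Sobolev and Poincar\'e. It needs no comparison principle, so the modulus holds for general diffusion of $p$-Laplace type without any monotonicity assumption. An explicit solution shows that continuity fails when $p<\frac{2N}{N+1}$.
\end{abstract}
\maketitle

\section{Introduction}

Let $E\subset\rr^N$ be open, $N\ge1$, and put $E_T=E\times(0,T]$. We study the Stefan problem
\begin{equation}\label{Eq:model}
\partial_t\beta(u)-\dvg\big(|Du|^{p-2}Du\big)\ni0\quad\text{weakly in }E_T.
\end{equation}
The unknown $u$ is the temperature of a substance that changes phase at $u=0$ with latent heat $\nu>0$, so that its enthalpy is the graph
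\[
\beta(u)=u-\nu\ \text{ for }u<0,\qquad \beta(0)=[-\nu,0],\qquad \beta(u)=u\ \text{ for }u>0.
\]
The \textbf{main purpose} of this note is to prove, by elementary means, that bounded solutions have a modulus of continuity of the form $|\ln r|^{-\sigma}$ when $\frac{2N}{N+1}<p<2$.

Continuity goes back to \cite{CE,DB82} for $p=2$ and to \cite{Urbano} for $p>2$. Logarithmic moduli for $p\ge2$ are found in \cite{BKU,Liao-bdry}. The case $p<2$ was taken up in \cite{HU} and in \cite{Li}; the latter points out a gap in the former and treats $p$ near $2$. The theorem for $\frac{2N}{N+1}<p<2$ is due to Liao \cite{Liao}, whose proof is the only one we know. It draws on the $L^1$ Harnack inequality, the expansion of positivity and the intrinsic Harnack inequality from \cite{DBGV}, together with the solvability of an auxiliary Cauchy--Dirichlet problem and the comparison principle. Because of the last ingredient, the diffusion is required to be monotone. Without monotonicity, \cite{Liao} obtains a modulus with three iterated logarithms.

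Our proof quotes none of these results. It consists of three short lemmas, all derived from one testing of the equation, with cutoff functions that do not depend on time. The oscillation is then reduced along the ordinary cylinders $B_R\times(-R^p,0)$.

Here is the idea. Suppose the values of $u$ lie in an interval of length one. One endpoint is at distance at least $\frac12$ from the jump. Let $w$ be the distance of $u$ from that endpoint, so that $w$ feels no latent heat below the level $\frac12$. Fix a small $k>0$ and consider times of order $k^{2-p}$ before the top of the cylinder. By a logarithmic estimate, either $w\ge\eta k$ near the vertex, which reduces the oscillation, or $[w\ge k]$ has measure less than a small fixed $\varepsilon$ at some time. In the second case we step backward in time, doubling the level at each step, and reach a time at which $[w\ge\frac12]$ has measure $O(k^b)$, with $b<1$ as close to $1$ as we like. The remaining time, of order $k^{2-p}$, is the natural one for a ball of volume $k^{N(2-p)/p}$. Now $N(2-p)/p<1$ precisely when $p>\frac{2N}{N+1}$. So the density of $[w\ge\frac12]$ in this ball is bounded by a positive power of $k$. For small $k$ this outweighs the latent heat, and De Giorgi's iteration gives $w\le\frac34$ near the vertex.

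Two features of this plan come from \cite{Liao}: working at the endpoint away from the jump, and using $p>\frac{2N}{N+1}$ to pass between two radii, for which \cite{Liao} credits \cite{VV}. Lemmas~\ref{Lm:exp} and~\ref{Lm:int} together act as a weak Harnack inequality. Such an inequality was applied to the Stefan problem in \cite{BKU} for $p\ge2$, and was proved in our range in \cite{GLL} by means of the comparison principle. Testing with negative powers is Moser's method \cite{Moser}, and following a logarithmic estimate through a sequence of levels for $p<2$ goes back to Chen and DiBenedetto \cite{CD}. The pigeonhole argument in Lemma~\ref{Lm:exp} is a discrete substitute for the exponential change of variables in \cite[Chapter~4]{DBGV}. The choice of cutoff function in Lemma~\ref{Lm:int} is that of Herrero and Pierre \cite{HP}. To our knowledge, the iterations over selected time slices in Lemmas~\ref{Lm:DG} and~\ref{Lm:int} are new.

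\subsection{Statement of the results}
We treat the equation
\begin{equation}\label{Eq:main}
\partial_t\beta(u)-\dvg\mathbf{A}(x,t,u,Du)\ni0\quad\text{weakly in }E_T,
\end{equation}
where $\mathbf{A}$ is a Carath\'eodory function such that, for some $C_o,C_1>0$,
\begin{equation}\label{Eq:structure}
\mathbf{A}(x,t,u,\xi)\cdot\xi\ge C_o|\xi|^p,\qquad|\mathbf{A}(x,t,u,\xi)|\le C_1|\xi|^{p-1}.
\end{equation}
The \emph{data} are $\{\nu,p,N,C_o,C_1\}$. We write
\[
p_*=\tfrac{2N}{N+1},\qquad\lambda=N(p-2)+p,
\]
so that $p>p_*$ if and only if $\lambda>0$. For a compact set $\mathcal K\subset E_T$, let $\dist_p(\mathcal K;\Gamma)$ be the infimum of $|x-y|+|t-s|^{1/p}$ over $(x,t)\in\mathcal K$ and $(y,s)$ in the parabolic boundary $\Gamma$ of $E_T$.

\begin{theorem}\label{Thm:main}
Assume \eqref{Eq:structure} with $p_*<p<2$, and let $0<\sigma<\frac{\lambda}{N+p}$. Every bounded weak solution $u$ to \eqref{Eq:main} has a continuous representative in $E_T$. Moreover, there is a constant $C$, depending only on the data, $\sigma$ and $\|u\|_{\infty,E_T}$, such that for every compact $\mathcal K\subset E_T$,
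\[
|u(x_1,t_1)-u(x_2,t_2)|\le C\Big(\ln\frac{\dist_p(\mathcal K;\Gamma)}{r}\Big)^{-\sigma},\qquad r=|x_1-x_2|+|t_1-t_2|^{\frac1p},
\]
whenever $(x_1,t_1),(x_2,t_2)\in\mathcal K$ and $0<r<\dist_p(\mathcal K;\Gamma)$.
\end{theorem}

\begin{remark}
For larger $r$ one has the trivial bound $2\|u\|_{\infty,E_T}$. Thus both assertions of \cite[Theorem~1.1]{Liao} follow. The logarithmic modulus is stated there with $\sigma=\frac{\lambda}{4(N+p)}$, for $\mathbf{A}$ monotone in $\xi$ and Lipschitz in $u$. Theorem~\ref{Thm:main} removes these two conditions, as asked in \cite[Remark~1.2]{Liao}.
\end{remark}

\begin{remark}
The theorem is false for $1<p<p_*$, even for \eqref{Eq:model}; see Section~\ref{S:example}. We do not settle the case $p=p_*$.
\end{remark}

\subsection{Definition of solution}
We use the notion of \cite{Liao}. A function
\[
u\in W^{1,2}_{\loc}\big(0,T;L^2_{\loc}(E)\big)\cap L^p_{\loc}\big(0,T;W^{1,p}_{\loc}(E)\big)
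\]
is a weak super-solution to \eqref{Eq:main} if, given a compact $K\subset E$ and $[t_1,t_2]\subset(0,T]$, some selection $e\in\beta(u)$ satisfies
\begin{equation}\label{Eq:weak}
\int_Ke\varphi\dx\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_K\big[-e\,\partial_t\varphi+\mathbf{A}(x,t,u,Du)\cdot D\varphi\big]\dx\dt\ge0
\end{equation}
for all non-negative $\varphi\in W^{1,2}(t_1,t_2;L^2(K))\cap L^p(t_1,t_2;W^{1,p}_o(K))$. Reversing the inequality defines sub-solutions, and a weak solution has both properties. As usual, the slices $u(t)=u(\cdot,t)$ are those of the representative that is continuous in time with values in $L^2_{\loc}(E)$.

\section{Preliminaries}

This section contains the energy estimates and the three lemmas. Given $\sigma$ as in Theorem~\ref{Thm:main}, fix $m>\frac{N+p}{p}$ close to $\frac{N+p}{p}$, and $b\in(2-p,1)$ close to $1$, so that
\begin{equation}\label{Eq:q}
\lambda_b:=N(p-2)+bp>0\qquad\text{and}\qquad q:=\frac{mp}{\lambda_b}<\frac1\sigma.
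\end{equation}
A constant is called \emph{universal} if it depends only on $\{p,N,C_o,C_1,m,b\}$. The letter $\gamma$ denotes a large universal constant that may change from line to line. Balls $B_\rho$ are centered at the origin, and $w_k=\min\{w,k\}$.

We need two standard inequalities. Let $\ell>0$. If $g\in W^{1,p}(\rr^N)$ is non-negative with compact support, then
\begin{equation}\label{Eq:Sob}
|[g\ge\ell]|\le\frac{\gamma}{\ell^p}\,\big|[g>\tfrac12\ell]\big|^{\frac pN}\int|Dg|^p\dx.
\end{equation}
This is the Sobolev inequality $\|h\|_p\le\gamma|[h>0]|^{1/N}\|Dh\|_p$ for $h=(g-\frac12\ell)_+$. If $g\in W^{1,1}(B_2)$, then
\begin{equation}\label{Eq:Poin}
\ell\,|[g\ge\ell]|\,|[g=0]|\le\int_{B_2}\int_{B_2}|g(x)-g(y)|\dx\,\mathrm{d}y\le\gamma\int_{B_2}|Dg|\dx
\end{equation}
by Poincar\'e's inequality.

\subsection{Energy estimates}
It is convenient to name the positive super-solutions whose enthalpy has a jump of height $L\ge0$ at the level $a\in\rr$. Let $B$ be a ball and $I$ an open interval. We write $w\in\cS(a,L)$ in $B\times I$ if $w$ is bounded, $\essinf w>0$,
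\[
w\in W^{1,2}_{\loc}(I;L^2(B))\cap L^p_{\loc}(I;W^{1,p}(B)),
\]
and \eqref{Eq:weak} holds for $K=\overline B$ and every $[t_1,t_2]\subset I$, with $e$ replaced by $w-L\chi$ and $\mathbf{A}$ by $\mathbf{F}$, for some measurable $\chi$ and $\mathbf F$ satisfying
\[
\one_{[w<a]}\le\chi\le\one_{[w\le a]},\qquad\mathbf{F}\cdot Dw\ge C_o|Dw|^p,\qquad|\mathbf{F}|\le C_1|Dw|^{p-1}.
\]
Adding a constant to $e$ does not affect \eqref{Eq:weak}. Hence, if $u$ solves \eqref{Eq:main} and $\mu^-<\essinf u\le\essup u<\mu^+$ in a cylinder compactly contained in $E_T$, then in that cylinder
\begin{equation}\label{Eq:two}
u-\mu^-\in\cS(-\mu^-,\nu)\qquad\text{and}\qquad\mu^+-u\in\cS(\mu^+,\nu).
\end{equation}
Also, for $k,\rho>0$,
\begin{equation}\label{Eq:scale}
w\in\cS(a,L)\quad\Longrightarrow\quad k^{-1}w(\rho x,k^{2-p}\rho^pt)\in\cS(a/k,L/k).
\end{equation}
For $w\in\cS(a,L)$ we set
\[
\Lambda(k)=1\ \text{ if }k\le a,\qquad\Lambda(k)=1+L/k\ \text{ if }k>a.
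\]

\begin{proposition}\label{Prop:energy}
Let $w\in\cS(a,L)$ in $B\times I$, let $k>0$ and $[t_1,t_2]\subset I$, and let $\zeta\colon\overline B\to[0,1]$ be Lipschitz and vanish on $\partial B$. With double integrals taken over $B\times(t_1,t_2)$,
\begin{equation}\label{Eq:E1}
\begin{aligned}
\int_B(k-w(t_2))_+^2\zeta^p\dx&+\frac1\gamma\iint|D(k-w)_+|^p\zeta^p\dx\dt\\
&\le2k^2\Lambda(k)\int_{[w(t_1)<k]}\zeta^p\dx+\gamma\iint(k-w)_+^p|D\zeta|^p\dx\dt.
\end{aligned}
\end{equation}
If $k\le a$ and $\alpha\in\{2-p,b\}$, then also
\begin{equation}\label{Eq:E2}
\begin{aligned}
\int_Bw_k^\alpha(t_1)\zeta^p\dx&+\frac1\gamma\iint w_k^{\alpha-2}|Dw_k|^p\zeta^p\dx\dt\\
&\le\int_Bw_k^\alpha(t_2)\zeta^p\dx+\gamma\iint w_k^{\alpha+p-2}|D\zeta|^p\dx\dt.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Test with $\varphi=f(w)\zeta^p$, where $f\ge0$ is non-increasing, piecewise $C^1$, and Lipschitz on the range of $w$. Let $G'=f$. Since $\partial_tw=0$ a.e.\ on $[w=a]$, we have
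\[
\chi\,\partial_tf(w)=\partial_tf(w_a)\qquad\text{and}\qquad\chi f(w)-f(w_a)=(\chi-1)f(a).
\]
So the terms without $\mathbf F$ can be integrated in time, and we obtain
\[
\int_B\big[G(w)-Lf(a)\chi\big]\zeta^p\dx\Big|_{t_1}^{t_2}
\ge\iint\Big[C_o|f'(w)||Dw|^p\zeta^p-pC_1f(w)|Dw|^{p-1}\zeta^{p-1}|D\zeta|\Big]\dx\dt.
\]
For \eqref{Eq:E1}, take $f(s)=(k-s)_+$ and $G(s)=-\frac12(k-s)_+^2$, and apply Young's inequality. Here $0\le f(a)\chi\le k\one_{[w<k]}$, and $f(a)=0$ if $k\le a$.

For \eqref{Eq:E2}, take $f(s)=\alpha s^{\alpha-1}\theta_\varepsilon(s)$ with $\theta_\varepsilon(s)=\min\{1,(k-s)_+/\varepsilon\}$. Then $f(a)=0$ and $|f'(s)|\ge\alpha(1-\alpha)s^{\alpha-2}\theta_\varepsilon(s)$. Let $\varepsilon\downarrow0$, so that $G(w)\to w_k^\alpha$ when $G(0)=0$, and apply Young's inequality to
\[
w_k^{\alpha-1}|Dw_k|^{p-1}\zeta^{p-1}|D\zeta|=\big(w_k^{\alpha-2}|Dw_k|^p\zeta^p\big)^{\frac{p-1}{p}}\big(w_k^{\alpha+p-2}|D\zeta|^p\big)^{\frac1p}.\qedhere
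\]
\end{proof}

\subsection{A De Giorgi type lemma}
The hypothesis of the first lemma concerns a single time slice. The latent heat affects the smallness required there, but not the length of the time interval.

\begin{lemma}\label{Lm:DG}
There is a universal $\tau\in(0,1)$ with the following property. Let $k,\rho>0$ and $s=-\tau k^{2-p}\rho^p$, and let $w\in\cS(a,L)$ in a cylinder containing $B_{2\rho}\times[s,0)$. If
\[
|[w(s)<k]\cap B_{2\rho}|\le\Big(\frac{\tau}{\Lambda(k)}\Big)^m\rho^N,
\]
then $w\ge\frac12k$ a.e.\ in $B_\rho\times(\frac12s,0)$.
\end{lemma}

\begin{proof}
By \eqref{Eq:scale} we may take $k=\rho=1$. Write $\Lambda=\Lambda(1)$ and suppose $\tau|B_2|\le1$. For $n\ge0$ let
\[
k_n=\tfrac12+2^{-n-1},\qquad r_n=1+2^{-n},\qquad A_n(t)=|[w(t)<k_n]\cap B_{r_n}|.
\]
Start with $s_0=-\tau$. Given $s_n$, put $Y_n=\int_{s_n}^0A_n\dt\le1$, and choose $s_{n+1}$ in the interval $[s_n,s_n+2^{-n-2}\tau]$ such that
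\[
A_n(s_{n+1})\le\min\big\{A_n(s_n),\,2^{n+2}Y_n/\tau\big\}.
\]
Either $s_n$ itself will do, or a point where $A_n$ does not exceed its mean over this interval. All the $s_n$ lie in $[-\tau,-\frac12\tau]$. Since $A_{n+1}\le A_n$, induction gives $A_n(s_{n+1})\le A_0(s_0)\le(\tau/\Lambda)^m$. A geometric mean of the two bounds for $A_n(s_{n+1})$ yields
\[
\Lambda A_n(s_{n+1})\le\tau\big(2^{n+2}Y_n/\tau\big)^{1-\frac1m}\le2^{n+2}Y_n^{1-\frac1m}.
\]

Let $\zeta=1$ in $B_{r_{n+1}}$ and $\zeta=0$ outside $B_{r_n}$, with $|D\zeta|\le2^{n+1}$, and set $g=(k_n-w)_+\zeta$. We use \eqref{Eq:E1} at the level $k_n$ with $t_1=s_{n+1}$. As $k_n^2\Lambda(k_n)\le\Lambda$, $\zeta^2\le\zeta^p$ and $Y_n\le1$, it gives
\[
\sup_{s_{n+1}<t<0}\int g^2(t)\dx+\int_{s_{n+1}}^0\int|Dg|^p\dx\dt\le\gamma4^nY_n^{1-\frac1m}.
\]
We have $g\ge\ell:=2^{-n-2}$ on $[w<k_{n+1}]\cap B_{r_{n+1}}$, and $|[g(t)>\frac12\ell]|\le4\ell^{-2}\int g^2(t)\dx$. Therefore, integrating \eqref{Eq:Sob} over $(s_{n+1},0)$,
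\[
Y_{n+1}\le\gamma^{n+1}Y_n^{1+\kappa},\qquad1+\kappa=\big(1-\tfrac1m\big)\big(1+\tfrac pN\big).
\]
Here $\kappa>0$ because $m>\frac{N+p}p$, and $\gamma>1$ does not depend on $\tau$. Fix $\tau$ so that $\tau|B_2|\le\gamma^{-1/\kappa-1/\kappa^2}$. Since $Y_0\le\tau|B_2|$, induction shows that $Y_n\le\gamma^{-n/\kappa}Y_0\to0$, which proves the claim.
\end{proof}

\subsection{Expansion of positivity}
The next two lemmas work below the jump, so $L$ plays no role in them.

\begin{lemma}\label{Lm:exp}
For each $\varepsilon\in(0,1)$ there is $\eta\in(0,\frac12)$, depending only on $\varepsilon$ and universal constants, with the following property. If $w\in\cS(a,L)$ in $B_3\times(-2,0)$ with $a\ge1$, and
\[
|[w(t)\ge1]\cap B_2|>\varepsilon\quad\text{for all }t\in[-1,-\eta],
\]
then $w\ge\eta$ a.e.\ in $B_1\times(-\eta,0)$.
\end{lemma}

\begin{proof}
Let $\delta\in(0,1)$, to be fixed in terms of $\varepsilon$, and define
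\[
\theta=\tau\delta^{2-p},\qquad k_j=2^{-\frac{j}{2-p}},\qquad t_j=-2^{-j}\theta=-\tau(\delta k_j)^{2-p}.
\]
Let $J=\lceil|B_3|/\theta\rceil$ and $\eta=\frac12\min\{\delta k_J,|t_J|\}$. With $\zeta=\min\{1,3-|x|\}$, consider
\[
y_j=\int_{B_3}\min\Big\{\frac{w(t_j)}{k_j},1\Big\}^{2-p}\zeta^p\dx.
\]
These numbers lie in $[0,|B_3|]$, so $y_{j+1}-y_j\le\theta$ for some $0\le j<J$. For this $j$, apply \eqref{Eq:E2} on $[t_j,t_{j+1}]$ with $\alpha=2-p$ and $k=k_j$. The slice integral at $t_j$ equals $2^{-j}y_j$, and the one at $t_{j+1}$ is at most $2^{-j}y_{j+1}$ because $k_{j+1}<k_j$. As $t_{j+1}-t_j=2^{-j-1}\theta$, we get
\[
\int_{t_j}^{t_{j+1}}\!\!\int_{B_2}|D\ln w_{k_j}|^p\dx\dt\le\gamma2^{-j}(y_{j+1}-y_j+\theta)\le\gamma(t_{j+1}-t_j).
\]
Hence there is $s\in(t_j,t_{j+1})\subset[-1,-\eta]$ such that $g=\ln(k_j/w_{k_j}(s))$ satisfies $\int_{B_2}|Dg|\dx\le\gamma$. Since $g=0$ on $[w(s)\ge1]$, inequality \eqref{Eq:Poin} gives
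\[
|[w(s)<\delta k_j]\cap B_2|\le\frac{\gamma}{\varepsilon\ln(1/\delta)}.
\]
Fix $\delta$ so that the right-hand side is at most $\tau^m$. Write $s=-\tau k^{2-p}$. Then $\delta k_J\le k\le\delta k_j\le a$, so $\Lambda(k)=1$ and Lemma~\ref{Lm:DG} applies with $\rho=1$. It gives $w\ge\frac12k\ge\eta$ a.e.\ in $B_1\times(\frac12s,0)$, and $\frac12s\le-\eta$.
\end{proof}

\subsection{An integral estimate at an earlier time}
The point of the last lemma is that its constants do not depend on $a$.

\begin{lemma}\label{Lm:int}
There are universal $\varepsilon\in(0,1)$ and $M>1$ with the following property. Let $w\in\cS(a,L)$ in $B_3\times(-2,0)$ with $a\ge1$. If
\[
|[w(t_0)\ge1]\cap B_2|\le\varepsilon\quad\text{for some }t_0\in[-1,0),
\]
then $\int_{B_1}w_a^b(s)\dx\le M$ for some $s\in(-2,t_0]$.
\end{lemma}

\begin{proof}
Let $H>1$, to be fixed, and put $\varepsilon=H^{-b}$. For $j\ge0$ let
\[
h_j=2^jH,\qquad r_j=1+\frac1{j+1},\qquad d_j=r_j-r_{j+1}=\frac1{(j+1)(j+2)},
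\]
so that $\sum d_j=1$. As long as $h_j\le a$, we shall select $t_{j+1}\in I_j:=(t_j-d_j^{p+1},t_j)$. These intervals stay in $(-2,t_0)$. It suffices to bound the numbers
\[
M_j=1+\int_{B_{r_j}}w_{h_j}^b(t_j)\dx
\]
by a universal $M$, for then we may take $s=t_j$ with the first $j$ such that $h_j>a$. By hypothesis, $M_0\le2+|B_2|$.

Suppose $t_j$ has been selected and $h:=h_j\le a$. Let $\psi$ be a cutoff function with $\psi=1$ in $B_{r_{j+1}}$, $\psi=0$ outside $B_{r_j}$ and $|D\psi|\le1/d_j$. Set
\[
\zeta=\psi^{\frac b{2-p}},\qquad z=w_h^b\zeta^p,\qquad g=w_h^{\frac{b+p-2}{p}}\zeta,\qquad y(t)=1+\int z(t)\dx.
\]
The power of $\psi$ is chosen so that
\[
w_h^{b+p-2}|D\zeta|^p\le\gamma d_j^{-p}z^{\frac{b+p-2}{b}}\le\gamma d_j^{-p}(1+z).
\]
Moreover $|Dg|^p\le\gamma w_h^{b-2}|Dw_h|^p\zeta^p+\gamma w_h^{b+p-2}|D\zeta|^p$. Thus \eqref{Eq:E2} with $\alpha=b$ gives, for $t\in I_j$ and a universal $\gamma_o$,
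\[
y(t)+\frac1\gamma\int_t^{t_j}\!\!\int|Dg|^p\dx\,\mathrm{d}t'\le M_j+\gamma_od_j^{-p}\int_t^{t_j}y\,\mathrm{d}t'.
\]
By Gronwall's lemma, the right-hand side is at most $e^{\gamma_od_j}M_j$. We can therefore select $t_{j+1}\in I_j$ with
\[
y(t_{j+1})\le e^{\gamma_od_j}M_j\qquad\text{and}\qquad\int|Dg(t_{j+1})|^p\dx\le\gamma d_j^{-p-1}M_j.
\]

At this time we apply \eqref{Eq:Sob} with $\ell^p=h^{b+p-2}$. On $[w\ge h]\cap B_{r_{j+1}}$ we have $g=\ell$. On $[g>\frac12\ell]$, both $\zeta$ and $(w_h/h)^{(b+p-2)/p}$ exceed $\frac12$, so that $z\ge h^b/\gamma$; this set thus has measure at most $\gamma h^{-b}M_j$. Since $2-p-\frac{bp}{N}=-\frac{\lambda_b}N$, we find a universal $\gamma_1$ such that
\[
h^b\,|[w(t_{j+1})\ge h]\cap B_{r_{j+1}}|\le\gamma_1h^{-\frac{\lambda_b}N}d_j^{-p-1}M_j^{1+\frac pN}.
\]
Together with $w_{2h}^b\le w_h^b+h^b\one_{[w\ge h]}$, this yields
\[
M_{j+1}\le M_j\Big(e^{\gamma_od_j}+\gamma_1h_j^{-\frac{\lambda_b}N}d_j^{-p-1}M_j^{\frac pN}\Big).
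\]
Let $M=(2+|B_2|)e^{\gamma_o+1}$. Because $\lambda_b>0$ and $d_j$ decays only polynomially, we can fix a universal $H$ such that
\[
\gamma_1(2^jH)^{-\frac{\lambda_b}N}d_j^{-p-1}M^{\frac pN}\le d_j\quad\text{for all }j\ge0.
\]
Then $M_j\le M$ implies $M_{j+1}\le e^{(\gamma_o+1)d_j}M_j$. As $\sum d_j=1$, induction gives $M_j\le M$ at every step.
\end{proof}

From now on $\varepsilon$ and $M$ are the constants of Lemma~\ref{Lm:int}, and $\eta$ is given by Lemma~\ref{Lm:exp} for this $\varepsilon$. All three are universal.

\section{Proof of Theorem~\ref{Thm:main}}

Let $Q_R=B_R(x_o)\times(t_o-R^p,t_o)$ and $\omega_o=1+2\|u\|_{\infty,E_T}$. In this section $c$, $c_1$ and $C$ denote positive constants depending only on the data, $\sigma$ and $\omega_o$.

\begin{proposition}\label{Prop:osc}
Under the assumptions of Theorem~\ref{Thm:main}, if $\overline{Q_R}\subset E_T$, then
\[
\essosc_{Q_r}u\le C\Big(\ln\frac Rr\Big)^{-\sigma}\quad\text{for all }r\in(0,R).
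\]
\end{proposition}

The theorem follows at once. Since the vertex $(x_o,t_o)$ is arbitrary, $u$ has a continuous representative. Given two points of $\mathcal K$, take the later one as the vertex, and let $R=\frac12d$ with $d=\dist_p(\mathcal K;\Gamma)$. The other point lies in $\overline{Q_r}$. If $r\le\frac14d$, then $\ln(R/r)\ge\frac12\ln(d/r)$ and the proposition applies. If $\frac14d<r<d$, the bound $2\|u\|_{\infty,E_T}$ suffices.

\subsection{The setting}
We place the vertex at the origin. The main step is to find $c$, with $c\omega_o^{1+q}\le\frac12$, such that for all $\omega\le\omega_o$ and all $R$ with $\overline{Q_R}\subset E_T$,
\begin{equation}\label{Eq:reduction}
\essosc_{Q_R}u<\omega\quad\Longrightarrow\quad\essosc_{Q_{c\omega^{1+q}R}}u<\omega-c\omega^{1+q}.
\end{equation}
By parabolic scaling we may assume $R=3$. Choose $\mu^\pm$ with $\mu^+-\mu^-=\omega$ and $\mu^-<\essinf u\le\essup u<\mu^+$ in $Q_3$. The two functions in \eqref{Eq:two} add up to $\omega$, and so do their jump levels. Hence one of them, which we call $w$, satisfies
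\[
w\in\cS(a,\nu)\ \text{ with }a\ge\tfrac12\omega,\qquad\omega-w\in\cS(\omega-a,\nu).
\]
Set
\[
\xi=c_1\omega^q,\qquad k=\xi\omega.
\]
We shall make finitely many smallness requirements on $c_1$. As $\omega\le\omega_o$, both $\xi$ and $k$ tend to zero with $c_1$, uniformly in $\omega$. To begin with, let $\xi\le\frac12$ and $k\le1$. Then
\[
\widetilde w(x,t)=k^{-1}w(x,k^{2-p}t)
\]
belongs to $\cS(a/k,\nu/k)$ in $B_3\times(-2,0)$, and $a/k\ge1/(2\xi)\ge1$.

\subsection{Reduction of oscillation}
If $\widetilde w$ satisfies the hypothesis of Lemma~\ref{Lm:exp}, then
\begin{equation}\label{Eq:alt1}
w\ge\eta k\quad\text{a.e.\ in }B_1\times(-\eta k^{2-p},0).
\end{equation}
Otherwise it satisfies the hypothesis of Lemma~\ref{Lm:int} with some $t_0\le-\eta$. By that lemma and Chebyshev's inequality at the level $1/(2\xi)$, there is a time $s$ such that
\[
\eta k^{2-p}\le-s<2k^{2-p}\qquad\text{and}\qquad|[w(s)\ge\tfrac12\omega]\cap B_1|\le M(2\xi)^b.
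\]
Define $\rho$ by $s=-\tau(\frac12\omega)^{2-p}\rho^p$. Then
\begin{equation}\label{Eq:rho}
\gamma^{-1}\xi^{\frac{2-p}p}\le\rho\le\gamma\xi^{\frac{2-p}p},
\end{equation}
so $2\rho\le1$ for small $c_1$. Using \eqref{Eq:rho} and \eqref{Eq:q}, we obtain
\[
|[\omega-w(s)<\tfrac12\omega]\cap B_{2\rho}|\le\gamma\xi^{\frac{\lambda_b}p}\rho^N=\gamma c_1^{\frac{\lambda_b}p}\omega^m\rho^N\le\Big(\frac{\tau}{1+2\nu/\omega}\Big)^m\rho^N,
\]
provided that $\gamma c_1^{\lambda_b/p}\le\tau^m(\omega_o+2\nu)^{-m}$. Lemma~\ref{Lm:DG}, applied to $\omega-w$ at the level $\frac12\omega$, now gives
\begin{equation}\label{Eq:alt2}
\omega-w\ge\tfrac14\omega\ge\eta k\quad\text{a.e.\ in }B_\rho\times(-\tfrac12\eta k^{2-p},0).
\end{equation}

Since $2-p<p$, for small $c_1$ we have
\[
3\eta k\le\gamma^{-1}\xi^{\frac{2-p}p}\le1\qquad\text{and}\qquad(3\eta k)^p\le\tfrac12\eta k^{2-p},
\]
with $\gamma$ as in \eqref{Eq:rho}. So the cylinders in \eqref{Eq:alt1} and \eqref{Eq:alt2} both contain $Q_{3\eta k}$. In either case the oscillation of $u$ there is less than $\omega-\eta k$; the inequality is strict because $w$ and $\omega-w$ have positive infima. This proves \eqref{Eq:reduction} with $c=\eta c_1$.

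\subsection{The induction and the modulus of continuity}
For $n\ge0$ define
\[
\omega_n=(\omega_o^{-q}+cqn)^{-\frac1q},\qquad R_0=R,\qquad R_{n+1}=c\omega_n^{1+q}R_n\le\tfrac12R_n.
\]
As a function of a real variable $n$, $\omega_n$ is convex with derivative $-c\omega_n^{1+q}$. Hence $\omega_n-c\omega_n^{1+q}\le\omega_{n+1}$, and \eqref{Eq:reduction} gives $\essosc_{Q_{R_n}}u<\omega_n$ for all $n$.

Given $r\in(0,R)$, take $n$ with $R_{n+1}<r\le R_n$. Since $q\sigma<1$,
\[
\ln\frac Rr\le\sum_{i=0}^n\ln\frac1{c\omega_i^{1+q}}\le C(n+1)\ln(n+2)\le C(n+1)^{\frac1{q\sigma}}.
\]
Consequently
\[
\essosc_{Q_r}u\le\omega_n\le C(n+1)^{-\frac1q}\le C\Big(\ln\frac Rr\Big)^{-\sigma}.
\]
This completes the proof of Proposition~\ref{Prop:osc} and of Theorem~\ref{Thm:main}.\qed

\section{A discontinuous solution in the sub-critical range}\label{S:example}

This section is not needed for Theorem~\ref{Thm:main}. Let $1<p<p_*$, so that $N\ge2$ and $\lambda<0$. We truncate a well-known unbounded solution $V$ of the parabolic $p$-Laplace equation (cf.\ \cite{DBGV}) at the height dictated by the Stefan condition. Time is shifted so that the singularity occurs at $t=0$.

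\begin{proposition}
Let $1<p<p_*$ and
\[
V(x,t)=\Big(\frac{c_*(-t)_+}{|x|^p}\Big)^{\frac1{2-p}},\qquad c_*=|\lambda|\Big(\frac p{2-p}\Big)^{p-1},\qquad\mu=\frac{\nu|\lambda|}p.
\]
Then $u=(\mu-V)_+$ is a bounded weak solution to \eqref{Eq:model} in $B_1\times(-1,1]$, and it has no representative that is continuous at the origin.
\end{proposition}

\begin{proof}
For $t<0$, the set $[V(t)>\mu]$ is the ball of radius $r(t)=(c_*\mu^{p-2}|t|)^{1/p}$. We have $u=0$ in this ball, while $u=\mu$ for $t\ge0$. This proves the discontinuity.

Outside the ball, for $t<0$, direct computation gives
\[
\mathbf F:=|Du|^{p-2}Du=\frac{Vx}{|\lambda||t|},\qquad\dvg\mathbf F=\frac V{(2-p)|t|}=\partial_tu.
\]
Fix $\theta\in(1,2/p)$. Since $V\le\mu$ there, we have $|Du|\le C/|x|$ and
\[
|\partial_tu|^2\le CV^{(2-p)\theta}|t|^{-2}\le C|t|^{\theta-2}|x|^{-p\theta},
\]
with $C=C(\nu,p,N)$. As $N\ge2$, it follows that $Du\in L^p$ and $\partial_tu\in L^2$.

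Select $e=u-\nu\one_{[V>\mu]}\in\beta(u)$. On the sphere $|x|=r(t)$, the distributions $\partial_te$ and $\dvg\mathbf F$ have surface densities
\[
-\nu r'(t)=\frac{\nu r(t)}{p|t|}\qquad\text{and}\qquad\mathbf F\cdot\frac x{|x|}=\frac{\mu r(t)}{|\lambda||t|},
\]
and these agree by the choice of $\mu$. So the equation holds for $t<0$, and trivially for $t>0$. Finally, $u(t)$ and $e(t)$ tend to $\mu$ in $L^2(B_1)$ as $t\uparrow0$. Hence $u$ lies in the required function space, and \eqref{Eq:weak} holds with equality across $t=0$ as well.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BKU} P. Baroni, T. Kuusi and J.M. Urbano, \emph{A quantitative modulus of continuity for the two-phase Stefan problem}, Arch. Ration. Mech. Anal. \textbf{214} (2014), 545--573.
\bibitem{CE} L.A. Caffarelli and L.C. Evans, \emph{Continuity of the temperature in the two-phase Stefan problem}, Arch. Ration. Mech. Anal. \textbf{81} (1983), 199--220.
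\bibitem{CD} Y.-Z. Chen and E. DiBenedetto, \emph{H\"older estimates of solutions of singular parabolic equations with measurable coefficients}, Arch. Ration. Mech. Anal. \textbf{118} (1992), 257--271.
\bibitem{DB82} E. DiBenedetto, \emph{Continuity of weak solutions to certain singular parabolic equations}, Ann. Mat. Pura Appl. (4) \textbf{130} (1982), 131--176.
\bibitem{DBGV} E. DiBenedetto, U. Gianazza and V. Vespri, \emph{Harnack's Inequality for Degenerate and Singular Parabolic Equations}, Springer, New York, 2012.
\bibitem{GLL} U. Gianazza, N. Liao and T. Lukkari, \emph{A boundary estimate for singular parabolic diffusion equations}, arXiv:1703.04907.
\bibitem{HU} E. Henriques and J.M. Urbano, \emph{On the doubly singular equation $\gamma(u)_t=\Delta_pu$}, Comm. Partial Differential Equations \textbf{30} (2005), 919--955.
\bibitem{HP} M.A. Herrero and M. Pierre, \emph{The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$}, Trans. Amer. Math. Soc. \textbf{291} (1985), 145--158.
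\bibitem{Li} Q. Li, \emph{On the continuity of solutions to doubly singular parabolic equations}, Ann. Mat. Pura Appl. (4) \textbf{199} (2020), 1381--1429.
\bibitem{Liao-bdry} N. Liao, \emph{On the logarithmic type boundary modulus of continuity for the Stefan problem}, arXiv:2102.10278.
\bibitem{Liao} N. Liao, \emph{Local continuity of weak solutions to the Stefan problem involving the singular $p$-Laplacian}, arXiv:2103.00412.
\bibitem{Moser} J. Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. \textbf{17} (1964), 101--134.
\bibitem{Urbano} J.M. Urbano, \emph{Continuous solutions for a degenerate free boundary problem}, Ann. Mat. Pura Appl. (4) \textbf{178} (2000), 195--224.
\bibitem{VV} V. Vespri and M. Vestberg, \emph{An extensive study of the regularity properties of solutions to doubly singular equations}, arXiv:2001.04141.
\end{thebibliography}
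\end{document}
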